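# A short proof of the Szegő theorem for orthogonal rational functions with nodes approaching the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baratchart, Kupin, Lunot and Olivi proved Szegő asymptotics for orthogonal rational functions, and for the multipoint Schur algorithm, when the nodes may accumulate on the unit circle. We give a short, self-contained proof based on one test-function inequality. At a boundary limit point of the nodes, the test function is the constant 1. The proof needs weaker hypotheses and gives an explicit error bound. We also correct an exponent in the original statement and determine exactly when the printed version holds.

## 1. The theorem

### Notation

Let $m$ be normalized Lebesgue measure on $\mathbb T=\partial\mathbb D$. Let $\mu=w\,m+\mu_s$ be a probability measure on $\mathbb T$, with $\mu_s$ singular and $w>0$ a.e. Fix nodes $\alpha_1,\alpha_2,\ldots\in\mathbb D$, with repetitions allowed. Put
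$$
P_a(t)=\frac{1-|a|^2}{|t-a|^2},\qquad dm_n=P_{\alpha_n}\,dm,\qquad
k_n(z)=\frac{\sqrt{1-|\alpha_n|^2}}{1-\bar\alpha_nz},\qquad
\zeta_n(z)=\frac{z-\alpha_n}{1-\bar\alpha_nz}.
$$
Thus $m_n$ is a probability measure, and $|k_n|^2=P_{\alpha_n}$ on $\mathbb T$. Write $P[\mu](a)=\int P_a\,d\mu$ and $\mathcal B_n=\zeta_1\cdots\zeta_n$. Let
$$
\mathcal L_n=\Big\{p(z)\Big/\prod_{k=1}^n(1-\bar\alpha_kz):\ p\text{ a polynomial},\ \deg p\le n\Big\}.
$$
The *orthogonal rational function* $\phi_n$ is a unit vector of $\mathcal L_n\ominus\mathcal L_{n-1}$ in $L^2(\mu)$. Its phase will not matter. For rational $r$ put $r_*(z)=\overline{r(1/\bar z)}$, and for $r\in\mathcal L_n$ put $r^*=\mathcal B_nr_*$.

When $\log w\in L^1(m)$, the *Szegő function* $S\in H^2$ is the outer function with $|S|^2=w$ a.e. and $S(0)>0$. It satisfies $\log|S(a)|^2=\int P_a\log w\,dm$. Set
$$
q_n=(1-|\alpha_n|^2)\,|(S\phi_n^*)(\alpha_n)|^2,\qquad
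\beta_n=\frac{(S\phi_n^*)(\alpha_n)}{|(S\phi_n^*)(\alpha_n)|}.
$$

The *Schur function* $f$ of $\mu$ is defined by
$$
\frac{1+zf(z)}{1-zf(z)}=\int\frac{t+z}{t-z}\,d\mu(t).
$$
The *multipoint Schur algorithm* produces analytic functions $f_k:\mathbb D\to\mathbb D$ by
$$
f_0=f,\qquad \gamma_k=f_k(\alpha_{k+1}),\qquad f_k=\tau_k(f_{k+1}),\qquad
\tau_k(s)=\frac{\gamma_k+\zeta_{k+1}s}{1+\bar\gamma_k\zeta_{k+1}s}.
$$
The *Schur approximant* is $R_n=\tau_0\circ\cdots\circ\tau_n(0)$, written $A_n/B_n$ in [1]. It is rational, and $|R_n|<1$ on $\overline{\mathbb D}$.

Let $\rho(u,v)=|u-v|/|1-\bar vu|$, and let $\mathfrak P=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic distance. At each point of $\mathbb T$ the maps $\tau_k$ are automorphisms of $\mathbb D$. Hence, a.e. on $\mathbb T$,
$$
\rho(f,R_{n-1})=|f_n|. \tag{1}
$$

### Hypotheses and statement

The nodes are assumed to satisfy
$$
\sum_k(1-|\alpha_k|)=\infty. \tag{2}
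$$
Let $X$ be the set of their limit points on $\mathbb T$. The two alternative hypotheses of [1] are as follows.

**(A)** $X\cap\operatorname{supp}\mu_s=\emptyset$, and $w$ is continuous and positive near $X$.

**(B)** $X\cap\operatorname{supp}\mu_s=\emptyset$, and every subsequence of nodes converging to a point of $X$ does so nontangentially. Near $X$, the function $w$ is upper semicontinuous and lies between two positive constants. Each point of $X$ is a Lebesgue point of $\log w$.

**Theorem 1.** *Assume (2), $\log w\in L^1(m)$, and either (A) or (B). Then:*

**(a)** $q_n\to1$.

**(b)** $\|S\phi_n^*-\beta_nk_n\|_{L^2(m)}\to0$, *and*
$$
\sup_{z\in\mathbb D}\sqrt{1-|z|^2}\,\big|S(z)\phi_n^*(z)-\beta_nk_n(z)\big|\to0 .
$$

**(c)** $\int\log(1-|f_n|^2)\,dm_n\to0$ *and* $\int\mathfrak P(f,R_{n-1})\,dm_n\to0$.

**(d)** *If $\log w\in L^2(m)$, then $\int\mathfrak P(f,R_{n-1})^2\,dm_n\to0$. Otherwise this integral is infinite for every $n$.*

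This is the main theorem of Baratchart, Kupin, Lunot and Olivi [1, Theorem 3′], with one necessary correction. There the limit in (d) is printed without the condition $\log w\in L^2$, although the argument given yields the first power, as in (c). By (d), the printed assertion fails for
$$
d\mu=c\exp(-|1-t|^{-1/2})\,dm,\qquad \alpha_k=-1+1/k,
$$
which satisfy all the hypotheses. Theorem 1 contains every other assertion of [1, Theorem 3′], and it contains this one in every case where it is true.

### Previous work

For $\alpha_k\equiv0$, parts (a) and (b) are the classical Szegő asymptotics, and convergence in the hyperbolic metric is due to Khrushchev [7]. For nodes in a compact subset of $\mathbb D$, see Bultheel, González-Vera, Hendriksen and Njåstad [5, Theorem 9.6.9].

For nodes approaching $\mathbb T$, the only proof I know is that of [1]. It first treats smooth weights, by approximating $1/S$ both in the mean and uniformly near $X$. It then admits a singular part, using pointwise bounds on $\phi_n$ obtained from $\bar\partial$-estimates and Sobolev embeddings. Several comparisons of measures, including a passage to the measure of the second kind, remove the smoothness.

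Bessonov and Denisov [3] later studied the entropy function
$$
\mathcal K(a)=\log\frac{P[\mu](a)}{|S(a)|^2}\ \ge 0,
$$
and showed that it does not increase along the classical Schur algorithm. It is applied to orthogonal polynomials in [2, 3, 4].

### What is new

The main contribution is the proof. It needs no pointwise bounds, Sobolev spaces, comparison of measures, recurrence for $\phi_n$, or Geronimus theorem. It also gives three improvements.

1. For (a)–(c), hypotheses (A) and (B) can be replaced by the weaker condition

   **(H)** $\mathcal K(\alpha_n)\to0$ along every subsequence of nodes converging to a point of $\mathbb T$.

   By Fatou's theorem, $\mathcal K$ has nontangential limit $0$ a.e. whenever $\log w\in L^1$, even if $\operatorname{supp}\mu_s=\mathbb T$.

2. For arbitrary nodes and every $n\ge1$,
$$
\max\Big\{\|S\phi_n^*-\beta_nk_n\|_{L^2(m)}^2,\ -\!\int\log(1-|f_n|^2)\,dm_n\Big\}\le-\log q_n\le\mathcal K(\alpha_n). \tag{3}
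$$

3. Consequently, if $|\alpha_n|\to1$, condition (2) is unnecessary.

Sections 2–4 prove Theorem 1. Section 5 shows that the same method also gives Theorems 1′ and 2′ of [1].

We do not assume any result of [1], nor the classical Szegő theorem. Besides basic measure theory and Fatou's theorem on Poisson integrals, we use three standard facts about $G\in H^2$:
$$
\langle G,k_n\rangle=\sqrt{1-|\alpha_n|^2}\,G(\alpha_n),\qquad
\sqrt{1-|z|^2}\,|G(z)|\le\|G\|_{L^2(m)},\qquad
\log|G(\alpha_n)|\le\int\log|G|\,dm_n. \tag{4}
$$

## 2. Proof of (a) and (b)

### Each of (A) and (B) implies (H)

Let $\alpha_n\to\xi\in\mathbb T$ along a subsequence. Under (A), both $w$ and $\log w$ are continuous at $\xi$. Under (B), the approach is nontangential and $\xi$ is a Lebesgue point of both, because $|w-w(\xi)|\le C|\log w-\log w(\xi)|$ near $\xi$. In either case $\xi\notin\operatorname{supp}\mu_s$, so along the subsequence
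$$
P[\mu](\alpha_n)\to w(\xi),\qquad |S(\alpha_n)|^2\to w(\xi)\in(0,\infty). \tag{5}
$$
This gives (H). In the rest of Sections 2 and 3 we use (H) in place of (A) or (B).

### The key inequality

For nonzero $h\in\mathcal L:=\bigcup_N\mathcal L_N$ and $a\in\mathbb D$, put
$$
Q(h,a)=\frac{|h(a)S(a)|^2}{\int|h|^2P_a\,d\mu}.
$$
We claim that
$$
Q(h,\alpha_n)\le q_n\le1\qquad\text{for all nonzero }h\in\mathcal L_{n-1}. \tag{6}
$$

The upper bound follows from (4), since $\|S\phi_n^*\|_{L^2(m)}\le\|\phi_n\|_{L^2(\mu)}=1$.

For the lower bound, note that $r\mapsto r^*$ is an antilinear isometric involution of $\mathcal L_n\subset L^2(\mu)$. It maps $\mathcal L_{n-1}$ onto $\zeta_n\mathcal L_{n-1}$. So we have the orthogonal decomposition $\mathcal L_n=\mathbb C\phi_n^*\oplus\zeta_n\mathcal L_{n-1}$. Since $\zeta_n(\alpha_n)=0$, it follows that
$$
|r(\alpha_n)|\le|\phi_n^*(\alpha_n)|\,\|r\|_{L^2(\mu)}\qquad(r\in\mathcal L_n).
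$$
Taking $r=hk_n\in\mathcal L_n$ gives
$$
|h(\alpha_n)|^2\le(1-|\alpha_n|^2)\,|\phi_n^*(\alpha_n)|^2\int|h|^2P_{\alpha_n}\,d\mu,
$$
which proves (6). In particular, $q_n\ge Q(1,\alpha_n)=e^{-\mathcal K(\alpha_n)}>0$.

### Proof of (a)

Choose a subsequence along which $q_n$ tends to its lower limit $q$ and $\alpha_n\to a\in\overline{\mathbb D}$. By (6), it suffices to show that $q\ge1$.

*If $|a|=1$,* take $h=1$. Then $q_n\ge e^{-\mathcal K(\alpha_n)}\to1$ by (H).

*If $|a|<1$,* fix any nonzero $h\in\mathcal L$. It lies in $\mathcal L_{n-1}$ for large $n$, and $Q(h,\cdot)$ is continuous in $\mathbb D$. So (6) gives $q\ge Q(h,a)$, and the following lemma finishes the proof. ∎

**Lemma 2.** *If (2) holds and $\log w\in L^1(m)$, then $\sup_{h\in\mathcal L\setminus\{0\}}Q(h,a)\ge1$ for every $a\in\mathbb D$.*

This is the classical Szegő theorem at one fixed point. We include a proof, which combines Walsh's interpolation formula [10] with the usual exponential test functions [6, Chapter 4].

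*Proof.* First, every entire function $H$ is a uniform limit on $\overline{\mathbb D}$ of elements of $\mathcal L$. Indeed, set
$$
H_N(z)=\frac1{2\pi i}\int_{|s|=2}\Big(1-\frac{z\mathcal B_N(z)}{s\mathcal B_N(s)}\Big)\frac{H(s)\,ds}{s-z}.
$$
As a function of $z$, the integrand lies in $\mathcal L_N$, because the factor $s-z$ cancels. So $H_N\in\mathcal L_N$. Cauchy's formula and the identity $1/|\mathcal B_N(s)|=|\mathcal B_N(1/\bar s)|$ give
$$
|H-H_N|\le\max_{|s|=2}|H(s)|\cdot\max_{|c|=1/2}|\mathcal B_N(c)|\quad\text{on }\overline{\mathbb D}.
$$
This tends to $0$ by (2), since $|\zeta_k(c)|^2\le1-(1-|\alpha_k|^2)/3$ for $|c|=1/2$.

Next, let $Z$ be an $m$-null Borel set carrying $\mu_s$. For $M>0$, let $u_M=-M$ on $Z$, and elsewhere let $u_M$ be $-\log w$ truncated to $[-M,M]$. By the theorems of Lusin and Weierstrass, there are polynomials $p_j$ with $\operatorname{Re}p_j\to u_M$ boundedly, $(\mu+m)$-a.e. on $\mathbb T$.

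Choose $h_j\in\mathcal L$ with $|h_je^{-p_j/2}-1|<2^{-j}$ on $\overline{\mathbb D}$. Then $h_j$ has no zeros there, so $\log|h_j|$ is harmonic. Also $\log|h_j|^2\to u_M$ boundedly, $(\mu+m)$-a.e. Therefore
$$
\lim_jQ(h_j,a)=\frac{\exp\int(u_M+\log w)P_a\,dm}{\int e^{u_M}wP_a\,dm+e^{-M}\int P_a\,d\mu_s}. \tag{7}
$$
We have $|u_M|\le|\log w|$ and $e^{u_M}w\le1+w$, $m$-a.e. By dominated convergence, the numerator and denominator both tend to $1$ as $M\to\infty$. ∎

Testing an extremal problem with the reproducing kernel for Lebesgue measure is a familiar device for Christoffel functions [8], and functions of the form $hk_n$ occur in [1] for smooth weights. The simplification comes from choosing $h$ *after* the limit point $a$. A boundary point then requires no approximation of $1/S$, and an interior point requires no control near $X$.

### Proof of (b)

By the first formula in (4),
$$
\|S\phi_n^*-\beta_nk_n\|_{L^2(m)}^2=\|S\phi_n^*\|_{L^2(m)}^2+1-2\sqrt{q_n}\le2-2\sqrt{q_n}\le-\log q_n\to0 .
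$$
The uniform statement follows from the second formula in (4). ∎

## 3. Proof of (c)

Put
$$
W(u)=\operatorname{Re}\frac{1+u}{1-u}=\frac{1-|u|^2}{|1-u|^2}.
$$
By Fatou's theorem, $w=W(zf)$ a.e. on $\mathbb T$. Let $w_n=W(zR_{n-1})$, a positive continuous function on $\mathbb T$.

The next lemma is a form of two known facts: Khrushchev's formula ([7]; multipoint versions are in [1, 9]) and the rational Bernstein–Szegő approximation [5]. We derive both directly from the Schur algorithm.

**Lemma 3.** *Let $n\ge1$.*

*(i) There is an analytic $g_n:\mathbb D\to\mathbb D$ with $g_n(\alpha_n)=0$ such that $|g_n|=|f_n|$ and $w=w_nW(g_n)$ a.e. on $\mathbb T$.*

*(ii) $\int|r|^2w_n\,dm=\int|r|^2\,d\mu$ for every $r\in\mathcal L_n$.*

*Proof.* (i) For $|b|=1$ and $\gamma,u\in\mathbb D$,
$$
W\Big(b\,\frac{\gamma+u}{1+\bar\gamma u}\Big)
=\frac{(1-|\gamma|^2)(1-|u|^2)}{|1-\gamma b-(b-\bar\gamma)u|^2}
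=W(\gamma b)\,W\Big(\frac{b-\bar\gamma}{1-\gamma b}\,u\Big).
$$
Define finite Blaschke products by
$$
b_0=z,\qquad b_{k+1}=\zeta_{k+1}\frac{b_k-\bar\gamma_k}{1-\gamma_kb_k}.
$$
On $\mathbb T$ the identity reads $W(b_k\tau_k(s))=W(\gamma_kb_k)\,W(b_{k+1}s)$. Iterating,
$$
W\big(z\cdot\tau_0\circ\cdots\circ\tau_{n-1}(s)\big)=W(b_ns)\prod_{k<n}W(\gamma_kb_k).
$$
Taking $s=0$ shows that the product is $w_n$. Taking $s=f_n$ gives (i) with $g_n=b_nf_n$.

(ii) The function $(1+zR_{n-1})/(1-zR_{n-1})$ is analytic on $\overline{\mathbb D}$ and equals $1$ at $0$. It therefore equals $\int\frac{t+z}{t-z}w_n\,dm$. So the real measure $\nu=\mu-w_nm$ has total mass $0$, and subtracting the two integral representations gives
$$
\int\frac{d\nu(t)}{t-z}=\frac{f-R_{n-1}}{(1-zf)(1-zR_{n-1})}\qquad(z\in\mathbb D). \tag{8}
$$
For analytic $s,s':\mathbb D\to\mathbb D$, the difference $\tau_k(s)-\tau_k(s')$ is $\zeta_{k+1}(s-s')$ times an analytic function. Hence $\mathcal B_n$ divides $f-R_{n-1}$, and (8) vanishes at $\alpha_1,\dots,\alpha_n$, counting multiplicity. That is, $\int(t-\alpha)^{-j}d\nu=0$ whenever $\alpha$ occurs at least $j$ times among these nodes.

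Let $v$ be the sum of the principal parts of $rr_*=rr^*/\mathcal B_n$ at its poles in $\mathbb D$. We have just shown that $\int v\,d\nu=0$. The function $rr_*-v-v_*$ is analytic on $\overline{\mathbb D}$ and real on $\mathbb T$, hence constant. So $|r|^2=\text{const}+2\operatorname{Re}v$ on $\mathbb T$, and $\int|r|^2d\nu=0$. ∎

Now put $L_n=-\log(1-|f_n|^2)\ge0$, and consider
$$
G=S\phi_n^*(1-g_n)/k_n\in H^2 .
$$
By Lemma 3(i), $|G(\alpha_n)|^2=q_n$ and $|G|^2=e^{-L_n}|\phi_n|^2w_n/P_{\alpha_n}$ a.e. on $\mathbb T$. The third formula in (4), Jensen's inequality and Lemma 3(ii) give
$$
\log q_n+\int L_n\,dm_n\le\int\log\frac{|\phi_n|^2w_n}{P_{\alpha_n}}\,dm_n\le\log\int|\phi_n|^2w_n\,dm=0 .
$$
This completes the proof of (3), and by (a) it shows that $\int L_n\,dm_n\to0$.

Finally, (1) and $|f_n|^2\le L_n$ give
$$
\mathfrak P(f,R_{n-1})=L_n+2\log(1+|f_n|)\le L_n+2\sqrt{L_n}. \tag{9}
$$
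The second limit in (c) follows by the Cauchy–Schwarz inequality. ∎

## 4. Proof of (d)

Let $\ell=\log^+(1/w)$. Since $w\in L^1$, we have $\log w\in L^2$ if and only if $\ell\in L^2$.

**Suppose $\ell\notin L^2$.** On $\mathbb T$ we have $1-|f|^2=w|1-zf|^2\le4w$, so $\mathfrak P(f,0)\ge\ell-\log4$. For fixed $n$, the function $\mathfrak P(R_{n-1},0)$ is bounded, and $P_{\alpha_n}$ is bounded away from $0$. By the triangle inequality, $\int\mathfrak P(f,R_{n-1})^2dm_n=\infty$.

**Suppose $\ell\in L^2$.** By (9) and (c), it suffices to show that $\int L_n^2\,dm_n\to0$. Lemma 3(i) gives
$$
L_n\le\ell+Y_n,\qquad Y_n=\log^+\frac{w_n}{|1-g_n|^2}.
$$

The integrals $\int Y_n^3\,dm_n$ are bounded. Indeed, $Y_n^3\le C(w_n+|1-g_n|^{-1/2})$ with an absolute constant, and both terms have bounded integrals:

- Lemma 3(ii) with $r=k_n$ gives $\int w_n\,dm_n=P[\mu](\alpha_n)$. This is bounded, by (5) and the continuity of $P[\mu]$ in $\mathbb D$.
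- Since $\operatorname{Re}(1-g_n)>0$, we have $|1-g_n|^{-1/2}\le\sqrt2\operatorname{Re}\big[(1-g_n)^{-1/2}\big]$. The right side is a positive harmonic function equal to $\sqrt2$ at $\alpha_n$. So $\int|1-g_n|^{-1/2}dm_n\le\sqrt2$.

Let $T>0$. If $L_n>2T$, then $\max(\ell,Y_n)\ge L_n/2>T$. Hence, in all cases,
$$
L_n^2\le2TL_n+4\ell^2\,\mathbf 1_{\{\ell>T\}}+4Y_n^3/T .
$$
Under (A) or (B), $\ell$ is bounded on some neighborhood of the compact set $X$. Outside this neighborhood the kernels $P_{\alpha_n}$ are uniformly bounded. So for all large $T$, using (c),
$$
\limsup_n\int L_n^2\,dm_n\le C\int_{\{\ell>T\}}\ell^2\,dm+\frac CT,
$$
with $C$ independent of $T$. Letting $T\to\infty$ completes the proof of Theorem 1. ∎

## 5. The companion theorems without the Szegő condition

The following result is [1, Theorems 1′ and 2′].

**Theorem 4.** *Assume (2) and $w>0$ a.e. Assume either (A) or the following: $X\cap\operatorname{supp}\mu_s=\emptyset$, the nodes approach $X$ nontangentially as in (B), and each $\xi\in X$ is a Lebesgue point of $w$ and $\sqrt w$ with $w(\xi)>0$. Then*
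$$
\int\rho(f,R_{n-1})^2\,dm_n=\int|f_n|^2\,dm_n\to0 .
$$

*Proof.* The equality is (1). Lemma 3 did not use $\log w\in L^1$. As in [7] and [1], we consider the function $2w/(w+w_n)$. Writing $g_n=x+iy$ on $\mathbb T$, we get
$$
\frac{2w}{w+w_n}=\frac{1-x^2-y^2}{1-x}\le1+x-\frac{y^2}2 .
$$
Since $g_n$ and $g_n^2$ vanish at $\alpha_n$, we have $\int x\,dm_n=0$ and $\int y^2\,dm_n=\frac12\int|f_n|^2\,dm_n$.

For nonzero $h\in\mathcal L_{n-1}$, the Cauchy–Schwarz inequality and Lemma 3(ii) with $r=hk_n$ give
$$
\Big(\int|h|\sqrt w\,dm_n\Big)^2\le\int\frac{2w}{w+w_n}\,dm_n\int|h|^2\,\frac{w+w_n}2\,dm_n
\le\Big(1-\frac14\int|f_n|^2dm_n\Big)\int|h|^2P_{\alpha_n}\,d\mu .
$$
In other words,
$$
\int|f_n|^2\,dm_n\le4\big(1-\widetilde Q(h,\alpha_n)\big),\qquad
\widetilde Q(h,a)=\frac{\big(\int|h|\sqrt w\,P_a\,dm\big)^2}{\int|h|^2P_a\,d\mu}.
$$

As in the proof of (a), it suffices to consider subsequences with $\alpha_n\to a\in\overline{\mathbb D}$.

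If $|a|=1$, the hypotheses give $\widetilde Q(1,\alpha_n)\to w(a)/w(a)=1$.

If $|a|<1$, then $\widetilde Q(h,\alpha_n)\to\widetilde Q(h,a)$ for each fixed $h$. Take the functions $h_j$ from the proof of Lemma 2, whose construction did not use $\log w\in L^1$. The limit $\lim_j\widetilde Q(h_j,a)$ is the quotient in (7) with the numerator replaced by $\big(\int(e^{u_M}w)^{1/2}P_a\,dm\big)^2$. This quotient tends to $1$ as $M\to\infty$, by dominated convergence. ∎

The pointwise bounds and the uniform convergence theorem for Sobolev weights in [1] are separate results, which we neither use nor reprove.
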